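# Dissipation induced selection of localized and delocalized states in the three-dimensional Anderson model: solution for large systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that bond dissipation drives the three-dimensional (3D) Anderson model into steady states dominated by either localized or delocalized eigenstates. We determine these steady states rigorously for large systems in two regimes. At weak disorder and any fixed dissipation strength, nearest-neighbor dissipation gives an energy distribution equal to the clean density of states times $(6J-E)/(6J+E)$, normalized through Pólya's return probability. No weight condenses at the band edge, where the localized states lie, although all of it does in one and two dimensions. Three-site jump operators restore edge selection in 3D. At any disorder strength and strong dissipation, the energy distributions for nearest- and next-nearest-neighbor dissipation are explicit integrals of the spectral function of the closed system. The main tool is a bound on the time between quantum jumps that holds for every potential.

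## I. Introduction

A random potential can localize a quantum particle [1]. In three dimensions and at moderate disorder, mobility edges separate localized states in the spectral tails from delocalized states in the middle of the band [2].

An environment usually washes out this distinction, but the bond jump operators of Diehl *et al.* [3] can select parts of the spectrum. Yusipov *et al.* [4] found this in the Anderson chain, and Liu *et al.* [5] in quasiperiodic chains. Yang *et al.* [6] studied the 3D Anderson model on a $14^3$ lattice. They reported that nearest-neighbor jumps give a predominantly localized steady state and next-nearest-neighbor jumps a predominantly delocalized one. Related lattices have been examined since [7].

These conclusions rest on finite-size numerics or on approximations. The closest analytical result is that of Ref. [4], which neglects coherences, averages the rates, and obtains populations proportional to $(2J-E)/(2J+E)$ in one dimension. Such a formula is singular at the band edge, so it cannot tell how much probability accumulates there or in rare regions of the potential. The idea that the mean lifetime of nearly dark states decides this, in a dimension-dependent way, comes from subrecoil laser cooling [8]. Bond pumping without disorder has been solved in the presence of noise [9], using translation invariance. We know of no corresponding rigorous result with disorder in 3D.

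Here we obtain closed formulas for the model of Ref. [6], with all coherences retained. They establish its delocalization claim quantitatively and correct its localization claim in the regimes we solve. Sections II and III define the closed and open models. Section IV treats the dissipation aimed at localization, and Sec. V that aimed at delocalization. Section VI concludes, and the Appendix proves the lifetime estimates.

## II. Three-dimensional Anderson model

We consider one particle on the torus $(\mathbb Z/L\mathbb Z)^3$, with $L$ a large multiple of 4, and

$$H=H_0+V,\qquad H_0=-JK .$$

Here $J>0$, and $K$ is the adjacency matrix, with symbol $K(k)=2\sum_\mu\cos k_\mu$. The $V_x$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. We write $\int_k=\int d^3k/(2\pi)^3$.

In the accepted phase diagram, states with $|E|>E_c$ are localized and the rest are delocalized. One has $E_c\to6J$ as $W\to0$, and $E_c\gtrsim7.5J$ at the value $W=13J$ used in Ref. [6] (see [2]). At weak disorder, localization is proved just outside the clean band [10]. A recent preprint establishes purely absolutely continuous spectrum on a $W$-independent interval inside it [11]. These facts serve only to interpret our theorems.

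The spectral function $S(k,dE)$ is the disorder-averaged energy distribution of a plane wave. On $\mathbb Z^3$ it is defined by

$$\int E^jS(k,dE)=\sum_ze^{-ik\cdot z}\,\mathbb E\langle z|H^j|0\rangle .$$

We need one mild property of the disorder. Put $r=\lceil10\log_2L\rceil$. Let $\Omega_L$ be the event that every string $x,x+le_1,\dots,x+(r-1)le_1$, with $l=1,2$, contains two potentials differing by at least $W/4$. A string fails with probability at most $2^{1-r}$, so $\Omega_L$ fails with probability at most $4L^{-7}$. Almost surely it therefore holds for all large $L$. It depends only on $V/W$.

## III. Dissipative three-dimensional Anderson model

The master equation is

$$\dot\rho=-i[H,\rho]+\Gamma\sum_b\Big(O_b\rho O_b^\dagger-\tfrac12\{O_b^\dagger O_b,\rho\}\Big).$$

For a bond $b=(x,\mu)$, the jump operator of Ref. [6] with phase $e^{i\alpha}=\sigma=\pm1$ is

$$O_b=|a_b\rangle\langle s_b|,\qquad |a_b\rangle=|x\rangle+\sigma|x+le_\mu\rangle,\qquad |s_b\rangle=|x\rangle-\sigma|x+le_\mu\rangle .$$

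**Case I** is $(l,\sigma)=(1,1)$, and **case II** is $(2,-1)$. The remaining choice $(1,-1)$ of Ref. [6] follows from case I by the sign change $(-1)^{x_1+x_2+x_3}$, complex conjugation and $V\to-V$, which reflect the energy.

The loss operator $D=\sum_b|s_b\rangle\langle s_b|$ has symbol $D(k)=2\sum_\mu(1-\sigma\cos lk_\mu)$, so $0\le D\le12$. Define

$$n(k)=\frac{12-D(k)}{Z\,D(k)},\qquad Z=\int_k\frac{12-D}{D}=\frac{1+P_{\rm ret}}{1-P_{\rm ret}}=2.03277\ldots \tag{1}$$

In both cases $P_{\rm ret}=0.340537\ldots$ is the return probability of the simple random walk on $\mathbb Z^3$ [12].

Let $\rho$ be a steady state. We write $p_x=\rho_{xx}$ for its density and $\nu_L(I)=\mathrm{Tr}[\rho\,1_I(H)]$ for its energy distribution. The jump rates $q_b=\langle s_b|\rho|s_b\rangle$ satisfy $\sum_bq_b=\mathrm{Tr}\,\rho D\le12$. Between jumps the particle evolves with

$$T_t=e^{-tA},\qquad A=D+iH/\Gamma .$$

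Fix $M>0$, assume $J\le M\Gamma$ in the next two lemmas, and put $w=\min(1,W/\Gamma)$. The constants $c,C>0$ may depend on $M$.

**Lemma 1.** *In both cases, on $\Omega_L$, we have $\|T_t\|\le e^{\pi/2-\gamma t}$ with $\gamma=cw^2/\log^2L$. The steady state is unique and attracts every initial state.*

Stationarity reads $A\rho+\rho A^\dagger=\sum_bq_b|a_b\rangle\langle a_b|$. By Lemma 1,

$$\rho=\sum_bq_bR_b,\qquad R_b=\int_0^\infty T_t|a_b\rangle\langle a_b|T_t^\dagger\,dt. \tag{2}$$

The $q_b$ depend on the entire sample and could favor its rarest regions. We therefore need a bound on the lifetime $\mathrm{Tr}R_b$ that is uniform in the potential.

**Lemma 2.** *In case I there is $\kappa=\kappa(M)>0$ such that*

$$\|T_t|x\rangle\|^2\le C(1+t)^{-1-\kappa}. \tag{3}$$

*This holds on $\mathbb Z^3$ for every bounded real potential, with $C$ independent of the potential. It also holds on the torus, on $\Omega_L$, if $L\ge w^{-3}$.*

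Finally, stationarity of any observable $X=f(H)$ gives the balance identity

$$\sum_bq_b\langle a_b|X|a_b\rangle=\tfrac12\|a_b\|^2\,\mathrm{Tr}\,\rho\{D,X\}. \tag{4}$$

It holds for any jumps $|a_b\rangle\langle s_b|$ with a common norm $\|a_b\|$, and it does not contain $\Gamma$.

## IV. Dissipation directed from delocalization to localization

### A. Thermodynamic limit at weak disorder

Let $g(z)=\int_ke^{ik\cdot z}n(k)$.

**Theorem 1.** *In case I, fix $z\in\mathbb Z^3$. As $W/\Gamma\to0$,*

$$\sum_x\big|\rho_{x+z,x}-g(z)p_x\big|\to0,\qquad \max_xp_x\to0, \tag{5}$$

*uniformly over $J\le M\Gamma$, $L\ge(\Gamma/W)^3$ and $V\in\Omega_L$.*

*Proof.* Set $\Gamma=1$. It suffices to treat a sequence of such systems with $W\to0$ and $J\to J_*$. Write $\approx$ when a difference tends to zero in $\ell^1$ norm, or in trace norm for operators.

*Step 1: removing the potential.* Let $R_b^0$ be the operator in (2) on $\mathbb Z^3$, with $V=0$ and $J=J_*$. It is trace class by Lemma 2. We place it on the torus by cutting it off at distance $L/4$ from $b$.

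Times $t>\tau$ contribute $O(\tau^{-\kappa})$ to both $R_b$ and $R_b^0$. On $[0,\tau]$ the two evolutions converge uniformly, by Duhamel's formula and the expansion at the end of Appendix B. Hence $R_b\approx R_b^0$ uniformly in $b$, and

$$\rho\approx\sum_bq_bR_b^0,\qquad q\approx qP,\qquad P(b,b')=\langle s_{b'}|R_b^0|s_{b'}\rangle .$$

The kernel $P$, wrapped around the torus, is translation invariant. It is stochastic because $\mathrm{Tr}\,DR_b^0=\|a_b\|^2/2=1$.

*Step 2: $q$ varies slowly.* We use the argument of the zero-two law [13]. If $b$ and $b'$ share exactly one site, then $|\langle s_{b'}|a_b\rangle|=1$, so $P(b,b')>0$. For a unit vector $e$, some bond shares exactly one site with each of $b$ and $b+e$. With $\tau_e$ the translation by $e$, it follows that

$$P^2=c\,\frac{1+\tau_e}{2}+(1-c)P',$$

where $c\in(0,1)$ is fixed along the sequence and $P'$ is stochastic and commutes with $\tau_e$.

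The operator $(1-\tau_e)[(1+\tau_e)/2]^i$ has $\ell^1$ norm at most $C/\sqrt{i+1}$. The binomial expansion of $P^{2j}$ then gives

$$\|q-q\tau_e\|_1\le4j\|q-qP\|_1+C/\sqrt j .$$

Taking the limit and then $j\to\infty$ shows $q\approx q\tau_e$. Write $q_\mu(x)=q_{(x,\mu)}$. By dominated convergence, for any fixed summable $F$,

$$q_\mu*F\approx\Big(\sum_xF(x)\Big)q_\mu . \tag{6}$$

*Step 3: the directions equalize.* The momentum density of $R^0_{(0,\mu)}$ is $(2+2\cos k_\mu)/(2D(k))$. Applying (6) to $q\approx qP$ gives $q_{\mu'}\approx\sum_\mu q_\mu\Theta_{\mu\mu'}$, where

$$\Theta_{\mu\mu'}=\int_k\frac{(2+2\cos k_\mu)(2-2\cos k_{\mu'})}{2D(k)} .$$

This matrix is symmetric, stochastic and has positive entries. Its eigenvalue 1 is therefore simple, so $q_\mu\approx\bar q:=\frac13\sum_{\mu'}q_{\mu'}$.

*Step 4: the coherences.* Apply (6) with $F(x)=\langle x+z|R^0_{(0,\mu)}|x\rangle$ and sum over $\mu$:

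$$\rho_{x+z,x}\approx\bar q(x)\int_ke^{ik\cdot z}\frac{12-D}{2D}=\frac Z2\,g(z)\,\bar q(x).$$

Comparison with $z=0$ proves the first limit in (5). It also gives $\sum_y|p_{y+e}-p_y|\to0$, and $p_x$ is at most this sum plus $1/L$. ∎

Theorem 1 determines the limit of every moment $\mathrm{Tr}\,\rho H_0^j$, and $\|H^j-H_0^j\|=O(W)$. The limiting measure has no atoms, so we obtain the following.

**Corollary.** *Fix any $J,\Gamma>0$, and let $\varrho_0$ be the clean density of states. Almost surely, for every interval $I$,*

$$\lim_{W\to0}\limsup_{L\to\infty}\left|\nu_L(I)-\frac1Z\int_I\frac{6J-E}{6J+E}\,\varrho_0(E)\,dE\right|=0. \tag{7}$$

The weight within a small distance $\epsilon$ of the lower edge is asymptotically

$$\frac{6}{\pi^2Z}\sqrt{\epsilon/J}\approx0.30\sqrt{\epsilon/J},$$

and the weight near the upper edge is smaller still. Given $E_c\to6J$, **the weight on localized states tends to zero**. Without that input, (7) still assigns positive weight to the absolutely continuous interval of Ref. [11].

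The order of limits matters. At fixed $L$ and $W=0$, the steady state is the plane wave at the band edge [3].

### B. Arbitrary disorder at strong dissipation

**Theorem 2.** *In case I, fix any $J,W>0$. Let $\Gamma=\Gamma_L$ satisfy $\Gamma/[J(\log L)^{1/3}]\to\infty$ and $\Gamma\le WL^{1/3}$. Almost surely, $\nu_L$ converges weakly to*

$$\nu(dE)=\int_kn(k)\,S(k,dE). \tag{8}$$

*Proof.* The spectra are uniformly bounded, so it suffices to test real polynomials $f$. By Theorem 1,

$$\mathrm{Tr}\,\rho f(H)=\sum_xp_xF_x+o(1),\qquad F_x=\sum_zg(z)\langle x|f(H)|x+z\rangle .$$

Each $F_x$ is a bounded function of the potentials within distance $\deg f$ of $x$, and $\mathbb EF_x=\int f\,d\nu$. It remains to show that $p$ cannot concentrate where $F$ is atypical.

The adjoint dissipator maps $|x\rangle\langle x|$ to $\Gamma\sum_y(|y\rangle\langle y|-|x\rangle\langle x|)$, where $y=x\pm le_\mu$. With $\Delta_l$ the lattice Laplacian of step $l$, stationarity gives

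$$\Gamma(\Delta_lp)_x=-2J\sum_{|y-x|=1}\mathrm{Im}\,\rho_{xy}. \tag{9}$$

Since $2|\rho_{xy}|\le p_x+p_y$, the right side is the divergence of a current of $\ell^1$ norm at most $6J$. The heat kernel $Q_t=e^{t\Delta_1}$ obeys $\|\nabla Q_s\|_{1\to1}\le Cs^{-1/2}$. Therefore

$$\|p-Q_tp\|_1\le CJ\sqrt t/\Gamma .$$

Choose $(\log L)^{2/3}\ll t\ll(\Gamma/J)^2$. We may then replace $\sum_xp_xF_x$ by $\sum_xp_x(Q_tF)_x$.

Because $\sum_yQ_t(x,y)^2\le Ct^{-3/2}$, the bounded-differences inequality [14] gives

$$\mathbb P\Big(\max_x|(Q_tF)_x-\mathbb EF_0|>\delta\Big)\le2L^3e^{-c\delta^2t^{3/2}} .$$

This is summable in $L$, and the Borel–Cantelli lemma completes the proof. ∎

Equation (8) reduces the open problem to a one-particle quantity of the closed system. Put $m_j=\int_knK^j$. Expanding $H^j$ and averaging gives

$$\langle E\rangle=-Jm_1,\qquad\langle E^2\rangle=J^2m_2+\frac{W^2}{12},\qquad\langle E^4\rangle=J^4m_4+\frac{J^2W^2}{4}(m_2+2)+\frac{W^4}{80}. \tag{10}$$

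From $(6-K)n=(6+K)/Z$ we obtain

$$m_{j+1}=6m_j-Z^{-1}\int_k(6K^j+K^{j+1}).$$

With $\int_kK^2=6$ and $\int_kK^4=90$, this yields $m_1=3.048$, $m_2=15.339$ and $m_4=401.7$.

At $W=13J$ we find $\langle E^4\rangle<1492J^4$. Markov's inequality then gives

$$\nu(|E|\ge7.4J)<\tfrac12 .$$

With the mobility edges quoted in Sec. II, localized states thus carry less than half of the weight in this limit, even at the disorder strength of Ref. [6].

### C. When the band edge is selected

Equation (7) reflects the convergence of $\int_kD^{-1}$ in 3D. The outcome is reversed when the analogous integral diverges.

Consider case I in $d$ dimensions, where $D=2d-K$. Put $u=W/J\le\frac12$, and measure energy from the bottom of the spectrum by

$$h=\frac{H+2dJ+W/2}{J}=D+U,\qquad0\le U\le u .$$

**Theorem 3.** *The following bounds hold for every $\Gamma$, $L$, potential and steady state.*

*(a) $\mathrm{Tr}\,\rho h\le C\sqrt u$ for $d=1$, and $\mathrm{Tr}\,\rho h\le C/\log(1/u)$ for $d=2$.*

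*(b) For $d=3$, replace $a_b$ and $s_b$ by $|x-e_\mu\rangle\pm2|x\rangle+|x+e_\mu\rangle$, respectively. Then $\mathrm{Tr}\,\rho h\le Cu^{1/8}$.*

*Proof.* For $\lambda>0$, the powers of $(D+\lambda)^{-1}$ have nonnegative kernels. By the method of images, their diagonal entries on the torus are at least those on $\mathbb Z^d$.

(a) Take $X=(h+u)^{-1}$ in (4). Then $\|DX\|=\|hX-UX\|\le2$ and $X\ge(D+2u)^{-1}$. Hence

$$\mathrm{Tr}\,\rho D\le2\left(\int\frac{d^dk}{(2\pi)^d}\frac1{D(k)+2u}\right)^{-1}.$$

The integral is of order $u^{-1/2}$ for $d=1$ and $\log(1/u)$ for $d=2$. Finally, $h\le D+u$.

(b) The new loss operator $D'$ has symbol $\sum_\mu(2-2\cos k_\mu)^2$, which lies between $D^2/3$ and $D^2$. Put $\lambda=\sqrt u$ and $Y=(h+\lambda)^{-1}$. Then $\|DY\|\le2$ and

$$D^2Y^2=DY-\lambda DY^2-DUY^2,$$

so $\|D'Y^2\|\le16$.

Since $(D+\lambda)^{-1}=[1+(D+\lambda)^{-1}U]Y$, we also have

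$$\|Ya_b\|^2\ge\tfrac14\|(D+\lambda)^{-1}a_b\|^2\ge\int_k(D+\lambda)^{-2}\ge c\lambda^{-1/2}.$$

Equation (4) with $X=Y^2$ gives $\mathrm{Tr}\,\rho D'\le Cu^{1/4}$. The claim follows from $(\mathrm{Tr}\,\rho D)^2\le3\,\mathrm{Tr}\,\rho D'$. ∎

## V. Dissipation directed from localization to delocalization

In case II, $D(k)=4\sum_\mu\cos^2k_\mu\ge K(k)^2/3$. Loss is therefore strong at both band edges.

**Theorem 4.** *In case II, for every $\Gamma$, $L$, potential and steady state, and for $0<\epsilon\le J$,*

$$\nu_L(|E|\ge6J-\epsilon)\le C\big[(\epsilon/J)^{5/2}+W/\epsilon\big].$$

*Proof.* Choose a smooth $0\le f\le1$ that equals 1 for $|E|\ge6J-\epsilon$ and 0 for $|E|\le6J-2\epsilon$, by rescaling a fixed step profile. Then $\|\widehat{f'}\|_1\le C/\epsilon$. The Fourier representation and Duhamel's formula give $\|f(H)-f(H_0)\|\le CW/\epsilon$.

On the support of $f(-JK(k))$ we have $D\ge16/3$, and $\sin^2k_\mu\le2\epsilon/J$ for every $\mu$. Either these momenta form a fraction at most $C(\epsilon/J)^{3/2}$ of all momenta, or they all have $\sin k_\mu=0$. Since $|\hat a_b(k)|^2=4\sin^2k_\mu$, in both situations

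$$\langle a_b|f(H_0)|a_b\rangle\le C(\epsilon/J)^{5/2}.$$

Now take $X=f(H)$ in (4) and replace it by $f(H_0)$, at a cost $CW/\epsilon$. This bounds $\mathrm{Tr}\,\rho f(H_0)$, and hence $\mathrm{Tr}\,\rho f(H)$, as claimed. ∎

For $W\le J$, the choice $\epsilon=J(W/J)^{2/7}$ shows that the weight outside the clean band is $O((W/J)^{5/7})$. Given $E_c\to6J$, the delocalized weight tends to one, uniformly in the volume and in $\Gamma$.

**Theorem 5.** *There is an absolute constant $a>1$ with the following property. In case II, fix any $J,W>0$ and let $J(\log L)^a\le\Gamma\le WL^{1/3}$. Then $\nu_L$ almost surely converges weakly to (8), with $n(k)$ given by (1) for case II.*

*Proof.* Appendix C proves (3) under these assumptions. Since $J/\Gamma\to0$, each limiting operator $R_b^0$ lives on one of the eight sublattices of step 2. On each sublattice, the sign change $\prod_\mu(-1)^{\lfloor x_\mu/2\rfloor}$ turns the dissipator into that of case I. Steps 1–4 of Theorem 1 therefore give the first limit in (5), with the case II function $g$.

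Equation (9) gives $\|p-e^{t\Delta_2}p\|_1\le CJt/\Gamma$. The rest of the proof of Theorem 2 applies with $t=\log L$. ∎

Here $n(k)$ is invariant under each reflection $k_\mu\to\pi-k_\mu$, so terms odd in any $\cos k_\mu$ drop out. Thus

$$m_1=0,\qquad m_2=\int_knD=\frac6Z,\qquad m_4\le3\int_knD^2=\frac{90}{Z}.$$

At $W=13J$, Eq. (10) gives $\langle E^4\rangle<611J^4$, and hence

$$\nu(|E|\ge7.4J)<0.21 .$$

More than 79% of the weight therefore lies between the quoted mobility edges.

## VI. Conclusion and outlook

We have determined the large-volume behavior of the dissipative 3D Anderson model at weak disorder, and at arbitrary disorder with strong dissipation. In both regimes next-nearest-neighbor jumps produce the predominantly delocalized state proposed in Ref. [6], at weak disorder and at $W=13J$ respectively. Nearest-neighbor jumps shift the energy distribution by an amount we have computed, but there they do not make localized states dominant. The mechanism known from one dimension fails because the mean time between jumps is finite in 3D.

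Three limitations remain. The simultaneous regime of strong disorder and weak dissipation, which includes the simulations of Ref. [6] at $\Gamma=0.1J$, is not solved here. Theorems 2 and 5 require $\Gamma$ to grow as a power of $\log L$. Theorem 3(b) selects the band edge, but does not decide on which side of the nearby mobility edge the weight lies.

## Appendix

We set $\Gamma=1$ throughout.

### A. Proof of Lemma 1

Let $\|\psi\|=1$ and $\omega\in\mathbb R$, and suppose $\delta=\|(A-i\omega)\psi\|\le1$. Taking the real part of $\langle\psi,(A-i\omega)\psi\rangle$ gives $\langle\psi,D\psi\rangle\le\delta$. We have $H_0=J(D-6)$ in case I and $H_0^2\le3J^2D$ in case II. Consequently

$$\|(V-\omega')\psi\|\le C\sqrt\delta$$

for some real $\omega'$.

On $\Omega_L$, every string of $r$ sites meets the set $G=\{x:|V_x-\omega'|\ge W/8\}$. Telescope $|\psi_x|$ along the string to such a site, apply Cauchy–Schwarz, and sum over $x$:

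$$1\le2r\|1_G\psi\|^2+2r^2\langle\psi,D\psi\rangle\le Cr\delta/W^2+2r^2\delta .$$

Thus $\delta\ge cw^2/r^2$. Wei's theorem [15] states that an m-accretive operator satisfying $\|(A-i\omega)\psi\|\ge\gamma\|\psi\|$ for all real $\omega$ obeys $\|e^{-tA}\|\le e^{\pi/2-\gamma t}$. This proves the decay bound.

The support of a steady state is invariant under $A$ and every $O_b$ [16]. By the decay bound it is not contained in $\ker D$, so it contains some $a_b$. It then contains $a_{b'}$ for every bond sharing one site with $b$, and hence for every bond connected to $b$.

In case II, $Aa_b$ has a nonzero component, on at most four sites, in each adjacent sublattice. Vectors in $\ker D$ have constant modulus on each sublattice, so this component is not in $\ker D$. The argument therefore spreads to all eight sublattices.

Every steady-state support thus contains all the $a_b$. If two steady states differed, the positive and negative parts of their difference would be stationary with orthogonal supports, which is impossible. Finally, a unique steady state of a finite-dimensional Lindblad equation is globally attractive [16]. ∎

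### B. Proof of Lemma 2

We first work on $\mathbb Z^3$. Up to a phase, $T_t$ is generated by $A=(1+iJ)D+iV$. Its adjoint has the same form, with $J$ and $V$ reversed in sign. Put $\psi_t=T_t|0\rangle$ and $m(t)=\|\psi_t\|^2$, so that $m'=-2\langle\psi_t,D\psi_t\rangle$. We estimate

$$R=\int_t^{2t}|\psi_s\rangle\langle\psi_s|\,ds,\qquad t\ge2 .$$

*Weighted inequality.* Following Davies' method [17], let $v=e^\phi\chi$, where $\chi$ evolves under $T_s$ or $T_s^\dagger$. The real function $\phi$ is bounded above, and $|\nabla\phi|_x:=\max_{y\sim x}|\phi_x-\phi_y|\le2$. With $\theta=\phi_x-\phi_y$,

$$\langle v,e^\phi De^{-\phi}v\rangle=\langle v,Dv\rangle-2\sum_{\{x,y\}}\big[(\cosh\theta-1)\,\mathrm{Re}\,\bar v_xv_y+i\sinh\theta\,\mathrm{Im}\,\bar v_xv_y\big].$$

Use $|\mathrm{Im}\,\bar v_xv_y|\le|v_x||v_x-v_y|$ and Young's inequality. The potential drops out of the real part, leaving

$$\frac d{ds}\|v\|^2\le-\langle v,Dv\rangle+C\sum_x|\nabla\phi|_x^2|v_x|^2. \tag{11}$$

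*Confinement.* Take $\phi=\min(|x|,\ell)/\sqrt t$ and let $\ell\to\infty$. Then $\|e^{|x|/\sqrt t}\psi_s\|^2\le C$ for $s\le2t$. The mass of $\psi_s$ outside the ball $B$ of radius $2\sqrt t\log t$ is therefore at most $Ct^{-4}$.

*Operator norm.* Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and take $e^\phi=\langle x\rangle^{-\eta}$, so that $|\nabla\phi|_x\le C\eta/\langle x\rangle$. Hardy's inequality on $\mathbb Z^3$ states that $\|\langle x\rangle^{-1}v\|^2\le C\langle v,Dv\rangle$ [18]. For small $\eta=\eta(M)\in(0,1)$, it absorbs the last term of (11).

Let $\chi_s=T_s^\dagger\chi$ with $\|\chi\|=1$, and let $y(s)=\|\langle x\rangle^{-\eta}\chi_s\|^2$. Then

$$y'\le-c\|\langle x\rangle^{-1-\eta}\chi_s\|^2\le-cy^{1+1/\eta},$$

where the second step uses Hölder's inequality and $\|\chi_s\|\le1$. Hence $y(t)\le Ct^{-\eta}$. Integrating the first inequality gives

$$\langle\chi,R\chi\rangle=\int_t^{2t}|\chi_s(0)|^2ds\le Cy(t).$$

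Thus $\|R\|\le Ct^{-\eta}$.

*Counting slow modes.* Let $\Pi$ be the spectral projection onto $D\le4/t$. Since $\mathrm{Tr}\,DR\le m(t)/2$,

$$\mathrm{Tr}\,R(1-\Pi)\le t\,m(t)/8 .$$

Moreover, $\mathrm{Tr}(1_B\Pi1_B)\le C|B|t^{-3/2}\le C\log^3t$. Splitting $\psi_s$ into its parts inside and outside $B$ gives

$$\mathrm{Tr}\,R\Pi\le2\|R\|\,\mathrm{Tr}(1_B\Pi1_B)+Ct^{-3}\le Ct^{-\eta}\log^3t .$$

As $t\,m(2t)\le\mathrm{Tr}R$, we conclude that

$$m(2t)\le\tfrac18m(t)+Ct^{-1-\eta/2}. \tag{12}$$

Iterating over $t=2^j$ and using the monotonicity of $m$ proves (3) with $\kappa=\eta/2$.

*The torus.* Extend $V$ periodically to $\mathbb Z^3$, and expand $T_t$ in the off-diagonal part of $A$. The diagonal part generates a contraction. Terms of order below $L/8$ agree on the two lattices. The remainders are at most $\sum_{j\ge L/8}(Ct)^j/j!$, which is exponentially small in $L$ for $t\le cL$. This proves (3) for those times.

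For $t\ge cL$, the assumption $w\ge L^{-1/3}$ gives $\gamma t\ge c't^{1/4}$, and Lemma 1 proves (3). ∎

### C. The bound (3) under the assumptions of Theorem 5

Now $A=D-iJK+iV$, with $J\le(\log L)^{-a}$, $J\ge cL^{-1/3}$ and $W/J$ fixed. Let $|\nabla\phi|_x$ include sites within distance 2. The hopping adds the term

$$CJ\sum_x|\nabla\phi|_x|v_x|^2$$

to (11). Hardy's inequality holds on each sublattice, applied to $|v|$. Two steps of Appendix B change.

First, the radius of $B$ becomes $\sqrt t\,(2\log t+CJ\sqrt t)$.

Second, we take $e^\phi=\min(\langle x\rangle,1/J)^{-\eta}$. Its gradient vanishes for $\langle x\rangle>1/J+2$, so $J|\nabla\phi|_x\le C\eta/\langle x\rangle^2$. Hardy's inequality again absorbs the error, for a small absolute $\eta$. With $y=\|e^\phi\chi_s\|^2\le J^{2\eta}+\|\langle x\rangle^{-\eta}\chi_s\|^2$, we get $y'\le-c(y-J^{2\eta})_+^{1+1/\eta}$. Hence $\|R\|\le C(t^{-\eta}+J^{2\eta})$.

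Counting slow modes now gives

$$m(2t)\le\tfrac18m(t)+Ct^{-1}\big(t^{-\eta}+J^{2\eta}\big)\big(\log t+J\sqrt t\big)^3 .$$

For $t\le J^{-2}$ this implies (12). For $J^{-2}\le t\le t_*:=J^{-2}\log^4L$, the last term is at most $Ct^{-1-\eta}\log^3t\,\log^{10}L$. In that range $\log L\le t^{1/(2a)}$, so (12) holds if $a=20/\eta$.

Since $t_*\ll L$, the transfer to the torus is unchanged. For $t\ge t_*$, Lemma 1 gives $\gamma t\ge c(t/t_*)\log^2L$, which implies (3). ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] B. Bulka, M. Schreiber, and B. Kramer, Z. Phys. B **66**, 21 (1987); P. Markoš, arXiv:cond-mat/0609580.

[3] S. Diehl, A. Micheli, A. Kantian, B. Kraus, H. P. Büchler, and P. Zoller, Nat. Phys. **4**, 878 (2008).

[4] I. Yusipov, T. Laptyeva, S. Denisov, and M. Ivanchenko, Phys. Rev. Lett. **118**, 070402 (2017).

[5] Y. Liu, Z. Wang, C. Yang, J. Jie, and Y. Wang, Phys. Rev. Lett. **132**, 216301 (2024).

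[6] X. Yang, X.-P. Jiang, Z. Wei, Y. Wang, and L. Pan, arXiv:2409.20319.

[7] S. Roy and J. Gong, arXiv:2506.15108; M.-J. Tao *et al.*, arXiv:2608.19694.

[8] F. Bardou, J.-P. Bouchaud, A. Aspect, and C. Cohen-Tannoudji, *Lévy Statistics and Laser Cooling* (Cambridge University Press, 2002).

[9] S. Caspar, F. Hebenstreit, D. Mesterházy, and U.-J. Wiese, arXiv:1604.03725; Y. Liu and M. Xu, arXiv:2612.01765.

[10] A. Elgart, Duke Math. J. **146**, 331 (2009).

[11] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.

[12] G. N. Watson, Q. J. Math. **10**, 266 (1939).

[13] D. Ornstein and L. Sucheston, Ann. Math. Stat. **41**, 1631 (1970).

[14] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[15] D. Wei, Sci. China Math. **64**, 507 (2021).

[16] M. M. Wolf, *Quantum Channels and Operations: Guided Tour* (lecture notes, 2012); S. G. Schirmer and X. Wang, Phys. Rev. A **81**, 062306 (2010).

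[17] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

[18] G. Rozenblum and M. Solomyak, J. Math. Sci. **159**, 241 (2009).
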